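\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amssymb, mathptmx}

\theoremstyle{plain}
\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Corollary}[Theorem]{\sc Corollary}
\newtheorem{Proposition}[Theorem]{\sc Proposition}
\newtheorem{Lemma}[Theorem]{\sc Lemma}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\oX}{{\overline X}}
\newcommand{\reg}{{\mathrm{reg}}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
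\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Weak flatness and numerically flat extensions of vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a big open subset of a normal projective variety with arbitrary singularities. We prove that in every characteristic four properties of a vector bundle on $X$ coincide: weak flatness, strong numerical flatness, strong semistability with vanishing Chern numbers, and generic weak positivity with degree zero. In characteristic zero and over $\overline{\FF}_p$, they hold exactly when the bundle extends, after a finite cover, to a numerically flat bundle on a compactification. Over every other algebraically closed field this last description fails, already in rank two on a surface. In characteristic zero we deduce purity for the S-fundamental group scheme, and over $\CC$ we describe weakly flat bundles by integrable connections.
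\end{abstract}

\section*{Introduction}

On a smooth complex projective variety, numerically flat bundles are the semistable bundles with vanishing Chern numbers. They are also the bundles underlying iterated extensions of unitary local systems (see \cite{DPS} and \cite{Si}). Langer \cite{La} studied two replacements of numerical flatness on a normal quasi-projective variety $X$. A vector bundle $\cE$ is \emph{weakly flat} if $\cE$ and $\cE^*$ are weakly positive over $X$ in Viehweg's sense. It is \emph{strongly numerically flat} if it is numerically flat on complete curves and $\int_S\ch_2(i_*g^*\cE)=0$ whenever $i:S^\circ\hookrightarrow S$ is a big open subset of a normal projective surface and $g:S^\circ\to X$ is a morphism.

Suppose that $X$ is big in a normal projective variety $\oX$. By \cite[Theorem 0.2]{La}, both notions are equivalent to a condition on Chern numbers, and to the existence of a numerically flat extension, provided that $\oX$ is smooth or that $\cE$ extends to a vector bundle on $\oX$. Our first result removes these hypotheses and weakens the required positivity. Call $\cE$ \emph{generically weakly positive} if, for an ample line bundle $H$ and every $a>0$, there is $b>0$ such that global sections generate $\Sym^{ab}\cE\otimes H^b$ at the generic point. This does not depend on $H$.

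\begin{Theorem}\label{A}
Let $j:X\hookrightarrow\oX$ be a big open subset of a normal projective variety of dimension $n\ge2$ over an algebraically closed field $k$, and let $H$ be ample on $\oX$. For a vector bundle $\cE$ on $X$ with reflexive extension $\cF=j_*\cE$, the following conditions are equivalent:
\begin{enumerate}
\item[\rm(1)] $\cE$ is strongly numerically flat.
\item[\rm(2)] $\cE$ is weakly flat.
\item[\rm(3)] $\cF$ is strongly slope $H$-semistable and
\[c_1(\cF)H^{n-1}=\int_{\oX}\ch_2(\cF)H^{n-2}=0.\]
\item[\rm(4)] $\cE$ is generically weakly positive and $c_1(\cF)H^{n-1}=0$.
\end{enumerate}
If $\operatorname{char}k=0$ or $k=\overline{\FF}_p$, they are also equivalent to:
\begin{enumerate}
\item[\rm(5)] For some finite surjective morphism of varieties $f:X'\to X$, the bundle $f^*\cE$ extends to a numerically flat vector bundle on a projective compactification of $X'$.
\end{enumerate}
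In characteristic zero one can take $f$ Galois and \'etale over $X_\reg$.
\end{Theorem}

The compactification in (5) may have a divisorial boundary. The Chern numbers in (3) are those constructed in \cite{LaI,LaII}.

In positive characteristic the equivalence of (1)--(3) is \cite[Theorem 5.7]{La}, and (5) over $\overline{\FF}_p$ is an easy consequence of the boundedness results behind it. In characteristic zero Langer proved $(2)\Rightarrow(1)$. Using \cite{LT}, he also treated smooth $X$ with klt $\oX$ \cite[Theorem 6.1]{La}. The implication $(3)\Rightarrow(2)$ was left open even for surfaces \cite[Remark 5.12]{La}. Over $\CC$, flatness criteria under hypotheses like (4) are due to H\"oring and Peternell \cite{HP} and to Cao, Deng and Matsumura \cite{CDM}. The latter treat stable sheaves on normal K\"ahler spaces and all sheaves on potentially klt ones. See also \cite{Ch} for the equality case of an analytic Bogomolov inequality, and \cite{EP} for related flatness results in positive characteristic. Our proof of $(4)\Rightarrow(3)$ is a count of sections and does not depend on the characteristic.

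Our second result shows that the restriction on $k$ in Theorem \ref{A} is optimal, even if finite covers are replaced by alterations.

\begin{Theorem}\label{B}
Let $k$ be an algebraically closed field of characteristic $p$, and let $q\ge4$ be a power of $p$. There exist a normal projective surface $\oX$ over $k$, a smooth open subset $X$ whose complement is one point, and weakly flat rank two bundles $\cE_t$ on $X$, for $t\in k\setminus\{0,1\}$, with the following property.

Let $g:X'\to X$ be a proper, surjective and generically finite morphism of varieties. If $g^*\cE_t$ extends to a numerically flat bundle on a compactification of $X'$, then $t$ is algebraic over $\FF_q$ and
\[\deg g\ge\tfrac12\,\#\FF_q(t).\]
\end{Theorem}

Thus (1)--(5) are equivalent for all $X$ and $\cE$ over $k$ if and only if $k$ has characteristic zero or is algebraic over a finite field. The $\cE_t$ are pullbacks of null-correlation bundles on $\PP^3$. The construction was suggested by Drinfeld's moduli surfaces of rank two shtukas \cite{Dr} over $\PP^1$ (see \cite{dF} for explicit equations of such surfaces), but the proof does not use them. The role of a transcendental parameter recalls the example of Brenner and Monsky \cite{BM}.

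Call a complex local system, or an integrable connection, \emph{graded unitary} if the semisimplification of its monodromy is unitary. The next theorem gives the converse of \cite[Theorem 0.5(1)]{La}, answering the question raised after that theorem. It also allows $X$ to be singular.

\begin{Theorem}\label{C}
In the setting of Theorem \ref{A}, let $k=\CC$. Then $\cE$ is weakly flat if and only if $\cE|_{X_\reg}$ admits a graded unitary integrable algebraic connection.
\end{Theorem}

The S-fundamental group scheme $\pi_1^S(X,x)$ is the Tannaka dual of the category of weakly flat bundles. We obtain the purity statement expected in \cite[Remark 5.6]{La}. Its analogue in positive characteristic is \cite[Proposition 4.20]{LaS}.

\begin{Corollary}\label{D}
Let $X\subset X_1$ be big open subsets of a normal projective variety over an algebraically closed field of characteristic zero, and let $x\in X(k)$. If $X_1$ is smooth along $X_1\setminus X$, then $\pi_1^S(X,x)\to\pi_1^S(X_1,x)$ is an isomorphism.
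\end{Corollary}

Section 1 collects the facts on Chern classes that we use, together with three lemmas. In Section 2 we derive (3) from (4) and from (1). Section 3 constructs connections and numerically flat extensions over $\CC$ and proves Theorem \ref{C}. Theorem \ref{A} and Corollary \ref{D} are proved in Section 4, and Theorem \ref{B} in Section 5.

\subsection*{Notation}

An open subset is \emph{big} if its complement has codimension at least two. We write $\Sym^{[m]}\cF=(\Sym^m\cF)^{**}$, and $r>0$ denotes the rank of $\cE$. Semistability means slope semistability, and in characteristic zero the word ``strongly'' in (3) can be dropped. The numbers (1)--(5) always refer to the conditions of Theorem \ref{A}. In Sections 1--4 we write $\cF(l)=\cF\otimes H^l$.

On a big open subset of a normal complex projective variety, holomorphic maps between algebraic vector bundles are algebraic, by Hartogs's theorem and GAGA. On a smooth big open subset the same holds for connections \cite[Remark 6.8]{La}. We use this without comment.

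\section{Preliminaries}

Let $\pi:Y\to S$ be a resolution of a normal projective surface and let $\cV$ be a vector bundle on $Y$. By \cite[Definitions 3.1 and 4.1]{LaI},
\[
\int_S\ch_2((\pi_*\cV)^{**})=\int_Y\ch_2(\cV)-\sum_{x\in S}\Bigl(\tfrac12c_1(\pi_x,\cV)^2-c_2(\pi_x,\cV)\Bigr).
\tag{1.a}
\]
Here $c_1(\pi_x,\cV)$ is the exceptional $\QQ$-divisor over $x$ having the same degrees as $\cV$ on the curves over $x$. The number $c_2(\pi_x,\cV)$ is an infimum of normalized intersection numbers, taken over generically finite covers together with filtrations of the pullback of $\cV$ with line bundle quotients. We need the following properties.

\begin{itemize}
\item[(C1)] The number $\int_{\oX}\ch_2(\cF)H^{n-2}$ is unchanged by extension of the algebraically closed base field. Reflexive pullback by a finite surjective morphism multiplies it by the degree. For very ample $H$ it is computed on a very general complete intersection surface \cite[Theorem 0.2]{LaII}.

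\item[(C2)] If $\cF$ is a strongly $H$-semistable reflexive sheaf of rank $r$ on $S$ and $c_1(\cF)H=0$, then
\[\int_S\ch_2(\cF)\le\frac{c_1(\cF)^2}{2r}\le0.\]
This is Bogomolov's inequality \cite[Section 5]{LaII} combined with the Hodge index theorem. On a smooth surface it holds for torsion free $\cF$ and nef and big $H$ \cite[Theorem 3.2]{La04}.

\item[(C3)] For a reflexive sheaf $\cF$ of rank $r$ on $S$, we have \cite[Lemma 1.3]{La}
\[\chi(S,\Sym^{[m]}\cF)\le\frac{m^{r+1}}{(r+1)!}\Bigl(\int_S\ch_2(\cF)+\tfrac12c_1(\cF)^2\Bigr)+O(m^r).\]

\item[(C4)] Assume that $\operatorname{char}k=0$ and that the exceptional divisor of $\pi$ has simple normal crossings. Let $T$ be an exceptional $\QQ$-divisor. Suppose that for every exceptional curve $C$ we have $TC>0$ and the Harder--Narasimhan slopes of $\cV|_C$ lie in $[-TC/2,TC/2]$. Then the sum in (1.a) has absolute value at most $\psi\cdot|T^2|$, where $\psi$ depends only on $\rk\cV$. Indeed, \cite[Lemma 1.4 and Remark 1.5]{LaII} bound the relative discriminant in this way, and \cite[Lemma 1.9]{LaII} bounds $c_1(\pi_x,\cV)^2$.
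\end{itemize}

In positive characteristic we use the next lemma only for surfaces.

\begin{Lemma}\label{neg}
Let $\pi:Y\to Z$ be a projective birational morphism of normal varieties. Let $\cW$ be a vector bundle on $Y$ such that $\cW^*$ is nef on all curves contracted by $\pi$. Then every section of $\cW$ over the preimage of a big open subset of $Z$ extends to $Y$.
\end{Lemma}

\begin{proof}
Let $\sigma\ne0$ be such a section. After replacing $Y$ by a normal modification, $\sigma$ is a rational section of a line subbundle $\cL\subset\cW$. Let $\Delta$ be its divisor. Then $\pi_*\Delta\ge0$, and $-\Delta$ is $\pi$-nef because $\cL^{-1}$ is a quotient of $\cW^*$. The negativity lemma \cite[Lemma 3.39]{KM} gives $\Delta\ge0$.
\end{proof}

\begin{Lemma}\label{five-two}
Over any algebraically closed field, $(5)$ implies $(2)$.
\end{Lemma}

\begin{proof}
Let $\cV$ be a numerically flat extension of $f^*\cE$ to a projective variety $Z$, and let $A$ be ample on $Z$. Choose $c>0$ such that $f^*H^c\otimes A^{-1}$ is globally generated on $X'$, and fix $a>0$. As $\cV$ is nef, $\cO(ac)\otimes A$ is ample on $\PP(\cV)$. So $\cO(a)\otimes f^*H$ is ample on $\PP(f^*\cE)$. Ampleness descends along finite surjections onto normal varieties \cite[6.6.3]{EGA}, so $M=\cO(a)\otimes H$ is ample on $\PP(\cE)$.

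Let $M^d$ define an immersion into $\PP^N$. Then $\PP(\cE)\to X\times\PP^N$ is a closed immersion. Hence for large $b$ divisible by $d$, the direct image $\Sym^{ab}\cE\otimes H^b$ of $M^b$ is globally generated. The same argument applies to $\cE^*$.
\end{proof}

The following construction is Simpson's \cite[Section 3]{Si}; see also \cite{De}, and \cite{CDM} for its use in a descent argument. We include a proof, since we need its naturality.

\begin{Lemma}\label{simpson}
Let $\cV$ be a vector bundle on a smooth complex projective variety $Y$, with a filtration by subbundles whose quotients $\cQ_1,\dots,\cQ_s$ carry unitary flat connections. Let a finite group $G$ act on all these data. Then $\cV$ has a $G$-invariant integrable holomorphic connection which preserves the filtration and induces the given connections. It can be chosen so that, for every morphism $g:T\to Y$ from a smooth projective variety, all global sections of $g^*\cV$ are horizontal.
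\end{Lemma}

\begin{proof}
Choose a $G$-invariant $C^\infty$ splitting $\cV\simeq\bigoplus\cQ_i$, and let $\partial+\bar\partial$ be the unitary connection on the sum. The holomorphic structure of $\cV$ is $\bar\partial+\eta$, where $\eta=\sum_{l\ge1}\eta_l$ is a $(0,1)$-form, $\eta_l$ maps $\cQ_i$ to $\cQ_{i-l}$, and $\bar\partial\eta+\eta\wedge\eta=0$.

Suppose that $\eta_1,\dots,\eta_{l-1}$ are $\partial$-closed. Then $\partial\eta_l$ is $\bar\partial$-closed, so $\partial\eta_l=\partial\bar\partial u$ by the $\partial\bar\partial$-lemma with unitary coefficients. By averaging we take $u$ invariant. Changing the splitting by $1-u$ keeps $\eta_1,\dots,\eta_{l-1}$ and replaces $\eta_l$ by $\eta_l-\bar\partial u$. So we can arrange $\partial\eta=0$, and then $\partial+\bar\partial+\eta$ is flat.

This description is stable under pullback to $T$. If $(\sigma_i)$ is a holomorphic section on $T$, then $\bar\partial\sigma_i=-\sum_l\eta_l\sigma_{i+l}$. By descending induction on $i$ we get $\partial\bar\partial\sigma_i=0$, and hence $\partial\sigma_i=0$, as $T$ is compact K\"ahler. So the section is horizontal.
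\end{proof}

\section{Vanishing of Chern numbers}

In this section we keep the notation of Theorem \ref{A}, and we assume, as we may, that $H$ is very ample.

\begin{Proposition}\label{four-three}
Over any algebraically closed field, $(4)$ implies $(3)$.
\end{Proposition}

\begin{proof}
By (C1) we can assume that $k$ is uncountable. For each $a$ fix $b$ and a dense open set on which $\Sym^{ab}\cE(b)$ is generated by global sections. A very general complete intersection curve $C\subset X$ meets all these sets. So $\cE|_C$ is nef, as in the proof of \cite[Lemma 2.6(3)]{La}. Having degree zero, it is strongly semistable. Hence $\cF$ is strongly semistable. In the same way (4) passes to a very general complete intersection surface, so we can assume that $n=2$.

Choose $t>0$ and a presentation $\cO(-c)^{\oplus M}\to\cO^{\oplus N}\to\cF(t)\to0$ on $\oX$. For every $m$, the sheaf $\Sym^m(\cF(t))$ has a presentation of the same form with the same $c$. Since $H^2$ is right exact on a surface, $H^1(\Sym^m(\cF(t))(l))$ vanishes as soon as $H^1(\cO(l))=H^2(\cO(l-c))=0$. Put
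\[\cG=\Sym^{[m]}\cF,\qquad R=\rk\cG,\qquad d=(t+1)m.\]
The map $\Sym^m\cF\to\cG$ has kernel and cokernel of finite length. Therefore $H^1(\cG(d))=0$ for $m\gg0$.

Fix $a>0$ and take $m=ab$ with $b$ large and divisible. Then $\cG(b)$ is generically generated, so it contains $\cO^{\oplus R}$, and
\[\chi(\cG(d))\ge h^0(\cG(d))\ge R\,\chi(\cO(d-b)).\]
Since $c_1(\cG)H=0$, the difference $\chi(\cG(l))-R\,\chi(\cO(l))$ does not depend on $l$. Comparing $l=0$ with $l=d$, we get
\begin{align*}
\chi(\cG)&\ge R\bigl(\chi(\cO)+\chi(\cO(d-b))-\chi(\cO(d))\bigr)\\
&\ge-\frac{(t+1)H^2}{a}\cdot\frac{m^{r+1}}{(r-1)!}+O(m^r).
\end{align*}
We compare this with (C3), and let first $b$ and then $a$ tend to infinity. As $t$ is independent of $a$, this gives $\int\ch_2(\cF)+\frac12c_1(\cF)^2\ge0$. Both summands are nonpositive by (C2), so both vanish.
\end{proof}

A weakly flat bundle has degree zero on complete curves. Hence $(2)\Rightarrow(4)\Rightarrow(3)$.

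\begin{Lemma}\label{one-three}
In characteristic zero, $(1)$ implies $(3)$.
\end{Lemma}

\begin{proof}
Restriction to general complete intersection curves shows that $\cF$ is semistable of degree zero. The same holds on the geometric generic complete intersection surface. By (C1) this surface computes $\gamma=\int\ch_2(\cF)H^{n-2}$, and $\gamma\le0$ by (C2).

Let $\varepsilon>0$. On the geometric generic surface choose a resolution and a locally free extension, and choose covers and filtrations that compute the sum of the infima in (1.a) to within $\varepsilon$. These data spread out. So a general complete intersection surface $S$ over $k$ satisfies $\int_S\ch_2(\cF|_S)\le\gamma+\varepsilon$. The left side is zero by (1). Hence $\gamma=0$.
\end{proof}

\section{Numerically flat extensions in characteristic zero}

In this section the ground field is $\CC$.

\subsection{Surfaces}

Let $S$ be a normal projective surface with an ample line bundle $H$, and let $U\subset S$ be smooth and big. Fix a resolution $\pi:Y\to S$ which is an isomorphism over $U$ and for which $D=Y\setminus U=\bigcup D_i$ is a simple normal crossings divisor.

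Step 2 below adapts the minimal extensions of \cite[Section 1]{LaII}; compare also the optimal extensions of Chen and Sun \cite{CS}. It gives extensions whose normalized second Chern characters tend to zero. Steps 3 and 4 show that the value zero is attained.

\begin{Proposition}\label{surface}
Let $\cE$ be a vector bundle on $U$ satisfying $(3)$. There is a finite Galois cover $f:Y'\to Y$, with $Y'$ smooth, such that $f^*\cE$ extends to a Galois equivariant numerically flat bundle on $Y'$.
\end{Proposition}

\begin{proof}
For every $N\ge1$ choose a Kawamata cover $f_N:Y_N\to Y$ \cite[Theorem 1-1-1]{KMM}. It is Galois, with group $G_N$, and $Y_N$ is smooth. Moreover $f_N^*D_i=ND_{i,N}$, where the divisors $D_{i,N}$ are smooth and cross normally. An \emph{$N$-extension} is a $G_N$-equivariant vector bundle $\cV$ on $Y_N$ extending the equivariant bundle $f_N^*\cE$. Put
\[\Phi(\cV)=\frac1{|G_N|}\int_{Y_N}\ch_2(\cV).\]

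\emph{Step 1. We have $\Phi(\cV)\le0$, and equality implies that $\cV$ is numerically flat.}
The bundle $\cV$ is semistable of degree zero for the nef and big divisor $L=f_N^*\pi^*H$. So the inequality is (C2).

In the case of equality we argue as in \cite[Lemma 1.4]{La}. By (C2) and the Hodge index theorem, $c_1(\cV)\equiv0$. If $\cV'\subset\cV$ is saturated of $L$-degree zero, the same reasoning applied to $\cV'$ and $\cV/\cV'$ gives $c_1(\cV')\equiv0$. The other saturated subsheaves have $L$-degree at most $-1$, and their degrees with respect to an ample divisor $A$ are bounded above. So $\cV$ is $(L+\varepsilon A)$-semistable for small $\varepsilon>0$. It is numerically flat by \cite[Theorem 2]{Si}.

\medskip
For fixed $N$ the values of $\Phi$ lie in $\frac1{2|G_N|}\ZZ$. Hence some $N$-extension $\cV_N$ maximizes $\Phi$.

\medskip
\emph{Step 2. We have $\Phi(\cV_N)\to0$.}
The components $C$ of $D_{i,N}$ are disjoint and conjugate under $G_N$. Let $\cQ_C$ be the minimal destabilizing quotient of $\cV_N|_C$. The kernel of $\cV_N\to\bigoplus_C\cQ_C$ is an $N$-extension, with second Chern character
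\[\int\ch_2(\cV_N)-\sum_C\bigl(\deg\cQ_C-\tfrac12\rk\cQ_C\cdot C^2\bigr).\]
By maximality, $\mu_{\min}(\cV_N|_C)\ge C^2/2$. Since $\cV_N^*$ is a maximizer for $\cE^*$, we also have $\mu_{\max}(\cV_N|_C)\le-C^2/2$.

Let $T$ be the $\QQ$-divisor supported on $D$ with $TD_i=-D_i^2$ for all $i$, and put $T_N=f_N^*T/N$. Then $T_NC=-C^2$ and $T_N^2=|G_N|T^2/N^2$. Apply (C4) to the morphism from $Y_N$ to the normalization $S_N$ of $S$ in $\CC(Y_N)$. By (C1) and (3), the reflexive sheaf on $S_N$ defined by $\cV_N$ has vanishing $\ch_2$. Therefore $|\Phi(\cV_N)|\le\psi|T^2|/N^2$.

\medskip
\emph{Step 3. A formula for $\Phi$.}
Let $\cG$ be a vector bundle on $Y$ extending $\cE$. Suppose that each $\cG|_{D_i}$ has an increasing filtration by subbundles with nonzero quotients $\cQ_{i1},\dots,\cQ_{is_i}$, of ranks $r_{ia}$. A \emph{weight} is a real vector $\alpha=(\alpha_{ia})$ such that
\[\alpha_{i1}\ge\dots\ge\alpha_{is_i}\ge\alpha_{i1}-1\qquad\text{for all }i.\]
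Two flags in a vector space have a common adapted basis. So near each point of $D$ there is a frame $e_1,\dots,e_r$ of $\cG$ adapted to all the filtrations. Let $a_i(l)$ be the index of the quotient to which $e_l$ contributes on $D_i$. If $N\alpha$ is integral, the local expressions
\[\cG_\alpha=\bigoplus_l\cO_{Y_N}\Bigl(\sum_iN\alpha_{i,a_i(l)}D_{i,N}\Bigr)e_l\]
do not depend on the frame, and they define an $N$-extension.

Conversely, every $N$-extension $\cV$ has this form, with $\cG=(f_{N*}\cV)^{G_N}$ and
\[1>\alpha_{i1}>\dots>\alpha_{is_i}\ge0\tag{3.a}\]
(see \cite{Bi}). Indeed, $\cV$ is determined by its stalks at the generic points of the $D_{i,N}$. There an eigenbasis for the cyclic inertia group gives the weights and a flag at the generic point of $D_i$, and the flag extends over the curve $D_i$.

We have $\Phi(\cG_\alpha)=P(\alpha)$, where
\begin{align*}
P(\alpha)=\int_Y\ch_2(\cG)&+\sum_{i,a}\alpha_{ia}\deg\cQ_{ia}+\frac12\sum_{i,a}r_{ia}\alpha_{ia}^2D_i^2\\
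&+\sum_{i<j}\ \sum_{y\in D_i\cap D_j}\ \sum_l\alpha_{i,a_i(l)}\,\alpha_{j,a_j(l)},
\end{align*}
the last sum being formed with a frame adapted at $y$. This is the usual parabolic Chern character (cf.\ \cite[Chapter 3]{Mo}), and it can be checked as follows. It holds for $\alpha=0$. Let the weight $\alpha'$ be obtained from $\alpha$ by adding $1/N$ to $\alpha_{ia}$. Then $\cG_{\alpha'}/\cG_\alpha$ is the bundle $f_N^*\cQ_{ia}\otimes\cO(N\alpha'_{ia}D_{i,N})$ on $D_{i,N}$, modified at the $|G_N|/N^2$ points over each $y\in D_i\cap D_j$. Each such point adds $\sum_{a_i(l)=a}N\alpha_{j,a_j(l)}$ to the degree. So the second Chern character of this quotient is $|G_N|(P(\alpha')-P(\alpha))$. All weights in $\frac1N\ZZ$ are connected to $0$ by such steps.

\medskip
\emph{Step 4. The value zero is attained.}
Write $\cV_N=\cG_\alpha$ as in (3.a), and let $P_N$ be the corresponding polynomial. The numbers $s_i$ and the quadratic part of $P_N$ range over a finite set independent of $N$. By (3.a), changing one coordinate of $\alpha$ by $\pm1/N$ gives again a weight. Maximality of $\cV_N$ therefore implies
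\[\Bigl|\frac{\partial P_N}{\partial\alpha_{ia}}(\alpha)\Bigr|\le\frac{r|D_i^2|}{2N}.\]
Thus the integers $\deg\cQ_{ia}$ are bounded independently of $N$. By Step 2, so are the constant terms $\int\ch_2(\cG)\in\frac12\ZZ$.

Hence the same numbers $s_i$ and the same polynomial $P$ occur for infinitely many $N$. Fix one $\cG$, with its filtrations, that realizes them. Consider the compact rational polytope
\[\Pi=\{1\ge\alpha_{i1}\ge\dots\ge\alpha_{is_i}\ge0\ \text{ for all }i\}.\]
By Step 1, $P\le0$ at the rational points of $\Pi$. By Step 2 it follows that $\max_\Pi P=0$. A point where the maximum is attained lies in the relative interior of a face, and it is a critical point of $P$ on the affine span of that face. These critical points form a rational affine subspace on which $P$ is constant. So $P(\beta)=0$ for some rational $\beta\in\Pi$. For $N$ with $N\beta$ integral, the $N$-extension $\cG_\beta$ is numerically flat by Step 1.
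\end{proof}

\begin{Corollary}\label{surface-conn}
A vector bundle on $U$ satisfying $(3)$ admits a graded unitary integrable connection.
\end{Corollary}

\begin{proof}
Let $\cV$ be the extension given by Proposition \ref{surface}. Its socle filtration in the category of numerically flat bundles is Galois invariant and has unitary flat quotients \cite[Theorem 1.18]{DPS}. The unitary flat connections on the quotients are unique, hence invariant. Lemma \ref{simpson} gives an invariant graded unitary connection on $\cV$. In a local frame of $\cE$ its matrix consists of invariant holomorphic $1$-forms, and these descend to $U$. This defines an integrable connection on $\cE$.

The image of $\pi_1(f^{-1}(U))$ has finite index in $\pi_1(U)$. The semisimplified monodromy remains semisimple on this subgroup, so it is bounded there. Hence it is bounded on $\pi_1(U)$, and therefore unitary.
\end{proof}

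\subsection{Connections in higher dimensions}

We return to the notation of Theorem \ref{A} and put $U=X_\reg$. The group $\pi_1(U)$ is finitely generated, so there are countably many connected finite \'etale Galois covers $U'\to U$. For each of them fix morphisms
\[h:Y\xrightarrow{\ \pi\ }\oX{}'\longrightarrow\oX,\tag{3.b}\]
where $\oX{}'$ is the normalization of $\oX$ in $\CC(U')$, and $\pi$ is a projective resolution which is an isomorphism over $U'$ and makes $Y\setminus U'$ a simple normal crossings divisor. The next argument comes from the proof of \cite[Lemma 6.12]{La}.

\begin{Lemma}\label{deligne}
Let $\cG$ be a vector bundle on $U$ with a graded unitary connection. For some cover $U'$, the pullback of $\cG$ extends to a vector bundle $\cV$ on $Y$ which has a filtration with unitary flat quotients. Moreover, one can arrange that the direct sum of these quotients has a torsion free monodromy group.
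\end{Lemma}

\begin{proof}
By Selberg's lemma, choose $U'$ so that the semisimplified monodromy has torsion free image on $\pi_1(U')$. By Kashiwara's theorem \cite[Theorem 3.1]{Ka}, quasi-unipotence of a local system along the boundary divisors does not depend on the normal compactification. As $U'$ is big in $\oX{}'$, the monodromies around the components of $Y\setminus U'$ are quasi-unipotent. On the semisimplification they are also unitary, so they have finite order, and hence they are trivial. Thus the unitary quotients extend to local systems on $Y$. We take for $\cV$ Deligne's canonical extension, which is an exact functor.
\end{proof}

The strategy of the following proof, restriction to a surface combined with the Lefschetz theorem, is that of \cite{GKP}.

\begin{Proposition}\label{conn}
If $(3)$ holds, then $\cE|_U$ admits a graded unitary integrable connection.
\end{Proposition}

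\begin{proof}
By Corollary \ref{surface-conn} we can assume that $n\ge3$. We take $H$ very ample and fix a presentation
\[\cO(-b)^{\oplus M}\longrightarrow\cO(-a)^{\oplus N}\longrightarrow\cF\longrightarrow0.\]
Let $m>\max(a,b)$ be large, and let $S$ be a very general intersection of $n-2$ members of $|H^m|$. Then $S$ is normal and $S^\circ=S\cap U$ is smooth and big in $S$. The bundle $\cE|_{S^\circ}$ satisfies (3), by Flenner's restriction theorem \cite{Fl} and (C1). For each of the countably many morphisms (3.b), $h^{-1}(S)$ is a smooth connected surface. Finally, $\pi_1(S^\circ)\simeq\pi_1(U)$ by \cite[Part II, 1.2]{GM}.

Corollary \ref{surface-conn} gives a graded unitary local system on $S^\circ$, and it extends to $U$. Let $\cG$ be the associated algebraic bundle on $U$, so that $\cE|_{S^\circ}\simeq\cG|_{S^\circ}$. We claim that
\[H^0(U,\cG(l))\longrightarrow H^0(S^\circ,\cG(l))\quad\text{is bijective for }l<m.\]

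Take $U'$, $Y$ and $\cV$ from Lemma \ref{deligne}, and put $L=h^*H$ and $T=h^{-1}(S)$. The bundle $\cV$ is numerically flat and $L$ is nef and big. For $d>0$, apply Kawamata--Viehweg vanishing on $\PP(\cV^*)$ to the nef and big line bundle $\cO(r+1)\otimes L^d\otimes\det\cV$. By Serre duality this gives $H^i(Y,\cV\otimes L^{-d})=0$ for $i<n$. The Koszul complex of $T$ now shows that
\[H^0(Y,\cV\otimes L^l)\simeq H^0(T,\cV\otimes L^l)\qquad\text{for }l<m.\]
By Lemma \ref{neg}, these are the spaces of sections over $U'$ and over $T\cap U'$. Taking Galois invariants proves the claim.

The claim for $l=a,b$ and the presentation of $\cF$ give
\[\Hom(\cE|_U,\cG)\simeq\Hom(\cE|_{S^\circ},\cG|_{S^\circ}).\]
So our isomorphism on $S^\circ$ lifts to a map $\cE|_U\to\cG$. Its determinant has no zeros on $S^\circ$, and $S^\circ$ meets every prime divisor of $U$. Hence $\cE|_U\simeq\cG$.
\end{proof}

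\subsection{Extension over the singular locus}

To obtain (5), and with it weak positivity at the singular points of $X$, we use Gabber's extension theorem \cite[Theorem 5.1]{Vi} in the following form.

\begin{Theorem}[Gabber]\label{gabber}
Let $\pi:Y_0\to X'$ be a resolution of a normal variety, and let $Y$ be a smooth projective compactification of $Y_0$. Let $\cE'$ and $\cV$ be vector bundles on $X'$ and $Y$ with $\cV|_{Y_0}=\pi^*\cE'$. Assume that for every smooth curve $C$, every dense open $C_0\subset C$ and every morphism $\eta:C_0\to X'$, the bundle $\eta^*\cE'$ has a locally free extension $\cG_C$ to $C$ with the following property: if $\gamma:C'\to C$ is a finite cover by a smooth curve and $\eta':C'\to Y$ lifts $\eta$, then $\gamma^*\cG_C$ and $\eta'^*\cV$ coincide as extensions.

Then $\cE'$ extends to a vector bundle on a compactification $Z$ of $X'$, and this bundle and $\cV$ have the same pullback to a common modification of $Z$ and $Y$.
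\end{Theorem}

\begin{Proposition}\label{extension}
If $\cE|_U$ admits a graded unitary integrable connection, then $(5)$ holds with $f$ Galois and \'etale over $U$.
\end{Proposition}

\begin{proof}
Apply Lemma \ref{deligne} to $\cE|_U$. Let $f:X'\to X$ be the restriction of $\oX{}'\to\oX$ over $X$, and put $\cE'=f^*\cE$ and $Y_0=\pi^{-1}(X')$. The bundles $\cV$ and $\pi^*\cE'$ agree on $U'$. By Lemma \ref{neg}, this identification and its inverse extend to $Y_0$. So $\cV|_{Y_0}=\pi^*\cE'$.

Give $\cV$ the connection of Lemma \ref{simpson}, which may differ from the original one, and let $\mathbb W$ be its local system on $Y$. Its monodromy group is an extension of a torsion free group by a group of unipotent matrices. So it is torsion free.

We descend $\mathbb W$ to $X'$ as in \cite[Lemma 2.3]{LaR}. For $x\in X'$, a basis of the fiber of $\cE'$ at $x$ gives a frame of $\cV$ on $\pi^{-1}(x)$. By Lemma \ref{simpson} this frame is horizontal on a resolution of each component. So it trivializes $\mathbb W$ on $\pi^{-1}(x)$. As $\pi$ is proper, $\mathbb W$ is then trivial over an analytic neighbourhood of $x$. Since the fibers are connected and $\pi_*\cO_{Y_0}=\cO_{X'}$, the sheaf $\mathbb W'=\pi_*(\mathbb W|_{Y_0})$ is a local system whose associated holomorphic bundle is $\cE'$. Its monodromy group is that of $\mathbb W$.

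Let $\eta:C_0\to X'$ be as in Theorem \ref{gabber}. After some finite cover of $C$ it lifts to a morphism to $Y$. Hence the monodromies of $\eta^{-1}\mathbb W'$ around the points of $C\setminus C_0$ have finite order, and so they are trivial. Thus $\eta^{-1}\mathbb W'$ extends to a local system on $C$. Let $\cG_C$ be the associated bundle. For every lift $\eta'$, the extended local system pulls back to $\eta'^{-1}\mathbb W$, so $\gamma^*\cG_C=\eta'^*\cV$. This equality also shows that $\cG_C$ is an algebraic extension of $\eta^*\cE'$.

Theorem \ref{gabber} now gives an extension of $\cE'$ to a compactification $Z$, and it is numerically flat because $\cV$ is. As $X'$ is quasi-projective, Chow's lemma allows us to take $Z$ projective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
A weakly flat bundle satisfies (3) by Proposition \ref{four-three}, so Proposition \ref{conn} gives the connection. The converse follows from Proposition \ref{extension} and Lemma \ref{five-two}.
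\end{proof}

\section{The equivalence and purity}

\begin{proof}[Proof of Theorem \ref{A}]
Over every field we have shown $(5)\Rightarrow(2)\Rightarrow(4)\Rightarrow(3)$.

Assume that $\operatorname{char}k=0$. Then $(2)\Rightarrow(1)$ is \cite[Corollary 6.14]{La}, and $(1)\Rightarrow(3)$ is Lemma \ref{one-three}. It remains to prove $(3)\Rightarrow(5)$. Over $\CC$ this follows from Propositions \ref{conn} and \ref{extension}. In general the data are defined over a countable algebraically closed subfield $k_0\subset k$, which we embed in $\CC$. By (C1), condition (3) holds over $\CC$, and hence so does (5). Spread out the cover, the compactification, a resolution of it and the bundle over a $k_0$-variety. On a smooth projective variety in characteristic zero, numerical flatness means semistability with vanishing Chern numbers, which is an open condition in families. A general $k_0$-point therefore gives (5) over $k_0$, and so over $k$.

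In characteristic $p$, conditions (1)--(3) are equivalent by \cite[Theorem 5.7]{La}, so they are also equivalent to (4). Assume that they hold and that $k=\overline{\FF}_p$. The data are defined over a finite field $\FF_q$. Let $\phi$ be the corresponding $k$-linear Frobenius endomorphism of $X$. The sheaves $j_*(\phi^e)^*\cE$ form a bounded family \cite[Corollary 4.6]{LaS} and are all defined over $\FF_q$. So they fall into finitely many isomorphism classes, and some $(\phi^e)^*\cE$ is Frobenius periodic. By \cite[Satz 1.4]{LS} it becomes trivial on a finite \'etale cover. Thus $\cE$ becomes trivial on a finite cover of $X$, which gives (5).
\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
For curves $X=X_1$, so let $n\ge2$. Restriction of weakly flat bundles from $X_1$ to $X$ is fully faithful by normality. Let $\cE$ be weakly flat on $X$. We claim that $\cF$ is locally free on $\oX_\reg$. As (3) is insensitive to the base field, we can check this over $\CC$. By Theorem \ref{C}, $\cE|_{X_\reg}$ comes from a representation of $\pi_1(X_\reg)=\pi_1(\oX_\reg)$. So it extends to a holomorphic vector bundle on $\oX_\reg$, which agrees with $\cF$ by reflexivity. This proves the claim.

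Hence $\cF|_{X_1}$ is a vector bundle. Condition (3) involves only $\cF$, so $\cF|_{X_1}$ is weakly flat by Theorem \ref{A}. Thus restriction is an equivalence of Tannakian categories.
\end{proof}

\section{A counterexample in positive characteristic}

In this section $k$ has characteristic $p$, and $q\ge4$ is a power of $p$. We write $F$ for the absolute $q$-th power Frobenius of any $k$-scheme.

\subsection{The surface}

Let $x,y,u,v$ be coordinates on $\PP^3$. Consider the smooth surface $S$ and the form $c$ given by
\[S:\ (xy^q-yx^q)+(uv^q-vu^q)=0,\qquad c=xy^q-yx^q.\]
Put $M=\{u=v=0\}\cup\{x=y=0\}$. The divisor $B$ of $c$ on $S$ is supported on the $(q+1)^2$ lines that join an $\FF_q$-point of one component of $M$ to an $\FF_q$-point of the other. It has degree $(q+1)^2$, so it is reduced. These lines meet each other only on $M$. Let $\Sigma$ be the set of $\FF_q$-points of $B\setminus M$. Each line contains $q-1$ of them.

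For every $z\in\Sigma$, blow up $z$, and then blow up the point where the exceptional curve meets the strict transform of $B$. Let $\rho:Y\to S$ be the resulting morphism and let $D$ be the strict transform of $B$. Let $E_1,E_2\subset Y$ be the first and second exceptional curves over $z$. Near them we have
\[\rho^*B=D+E_1+2E_2,\qquad \mathfrak m_z\cO_Y=\cO_Y(-E_1-E_2).\tag{5.a}\]
Write $\cO(1)$ for the pullback of the hyperplane bundle. Every component $L$ of $D$ satisfies
\[D\cdot L=(q+1)-2(q-1)=3-q<0,\qquad \deg\cO(1)|_L=1.\tag{5.b}\]
So the intersection matrix of the connected curve $D$ is negative definite. Everything is defined over $\overline{\FF}_p$. By Artin's theorem \cite[Theorem 2.9]{Ar}, $D$ can therefore be contracted to a point of a normal projective surface $\oX$. We put $X=Y\setminus D\subset\oX$.

\subsection{The bundles}

For $s\in k\setminus\{0,1\}$ consider the symplectic form
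\[\langle(x,y,u,v),(x',y',u',v')\rangle_s=(xy'-yx')+s(uv'-vu').\]
Put $P=(x,y,u,v)$. Let $\cN_s=P^\perp/P$ be the associated null-correlation bundle on $\PP^3$, that is, the cohomology of the complex
\[\cO(-1)\xrightarrow{\ P\ }\cO^{\oplus4}\xrightarrow{\ \langle P,\cdot\rangle_s\ }\cO(1).\]
It is a symplectic bundle of rank two. The twist $\cN_s(1)$ is a quotient of $\Omega_{\PP^3}(2)$, so it is globally generated. We use the same symbol for the pullbacks of $\cN_s$ to $S$ and $Y$, and we set $\cE_s=\cN_s|_X$.

\begin{Lemma}\label{tau}
Let $t\in k\setminus\{0,1\}$ and $s=t^q$. There is a map $\tau_s:F^*\cN_t\to\cN_s(B)$ on $S$ which induces an isomorphism $F^*\cE_t\simeq\cE_s$ on $X$. The bundle $\cE_t$ is weakly flat.
\end{Lemma}

\begin{proof}
Put $P'=(x^q,y^q,u^q,v^q)$. Then $F^*\cN_t=P'^\perp/P'$, where the orthogonal is taken for $\langle\ ,\ \rangle_s$. On $S$ we have $\langle P,P'\rangle_s=(1-s)c$. For $w\in P'^\perp$ define
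\[\tau_s(w)=w-\frac{\langle P,w\rangle_s}{(1-s)c}\,P'.\tag{5.c}\]
This map kills $P'$, takes values in $P^\perp$ and preserves the symplectic form. So it defines a rational map $F^*\cN_t\dashrightarrow\cN_s$ of determinant one, with at most a simple pole along $B$.

Near $z\in\Sigma$, normalize one coordinate to be $1$. Since $z$ is $\FF_q$-rational, the entries of $\delta=P'-P$ lie in $\mathfrak m_z$. As $\langle P',w\rangle_s=0$, we have
\[\tau_s(w)\equiv w+\frac{\langle\delta,w\rangle_s}{(1-s)c}\,\delta\pmod P.\]
Hence the entries of $\tau_s$ lie in $\cO_{S,z}+c^{-1}\mathfrak m_z^2$. By (5.a) they are regular on $X$. A regular map of determinant one is an isomorphism.

Let $A$ be an ample line bundle on $X$. Then $A(1)$ is ample as well. For every $i\ge0$ the bundle $(F^i)^*\cE_t\otimes A(1)\simeq\cE_{t^{q^i}}(1)\otimes A$ is a quotient of a direct sum of copies of $A$, so it is ample. By the Frobenius criterion \cite[Proposition 4.1]{La}, $\cE_t$ is weakly positive over $X$. It is self-dual, so it is weakly flat.
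\end{proof}

\subsection{The obstruction to numerically flat extensions}

We first show that a numerically flat extension stays within a fixed distance of $\cN_s$.

\begin{Lemma}\label{sandwich}
Let $h:Y'\to Y$ be a surjective morphism from a normal projective surface. Let $\cW$ be a numerically flat bundle on $Y'$ extending the bundle $h^*\cE_s$ on $h^{-1}(X)$. Then
\[\cW(-h^*D)\subset h^*\cN_s\subset\cW(h^*D).\]
\end{Lemma}

\begin{proof}
By (5.b), $\cO(1)\otimes\cO(D)$ has degree $4-q\le0$ on the components of $D$. So Lemma \ref{neg} applies to $\cW(h^*D)\otimes h^*\cO(1)$ and to the birational part of the Stein factorization of $Y'\to\oX$. It shows that the global sections of $\cN_s(1)$ give regular sections of this bundle. They generate $\cN_s(1)$, which proves the second inclusion. The first one follows by applying the second to $\cW^*$ and $\cN_s^*\simeq\cN_s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
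Let $g$ be as in the statement and put $d=\deg g$. Choose a normal projective surface $Y'$ which is birational over the given compactification and maps to $Y$. We obtain a morphism $h:Y'\to Y$ of degree $d$ and a numerically flat bundle $\cV$ on $Y'$. As $g$ is proper, $\cV$ agrees with $h^*\cE_t$ on all of $h^{-1}(X)$.

Put $t_i=t^{q^i}$, and let $m\ge1$ be such that $t_1,\dots,t_m$ are distinct. We show that $d\ge q^m/2$. This suffices: $m$ is arbitrary if $t$ is transcendental, and otherwise we can take $m=[\FF_q(t):\FF_q]$.

We work in the chart $x=1$, near the line $L=\{y=v=0\}\subset B$. The vector $e=(x,y,0,0)$ defines a section of every $\cN_s$, and this section does not vanish outside $M$. By (5.c),
\[\tau_s(F^*e)=\frac1{s-1}\,(sx^q,sy^q,u^q,v^q).\]
In particular $\tau_s(F^*e)$ is regular. Reducing modulo $P$ on $L$, and pairing with $e$, we get
\[\tau_s(F^*e)|_L=\frac{s-u^{q-1}}{s-1}\,e|_L,\qquad\langle e,\tau_s(F^*e)\rangle_s=\frac s{s-1}\,c.\tag{5.d}\]

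Choose $u_0\in k$ with $u_0^{q-1}=t_m$. Since $t_m\ne0,1$, the point $z_0=(1,0,u_0,0)$ of $L$ lies outside $M\cup\Sigma$. Put $R=k[[\varpi]]$ and $K=k((\varpi))$. Choose an arc $\gamma:\Spec R\to Y$ centered at $z_0$ with $\gamma^*c=\varpi$. Let $\Lambda_i=\gamma^*\cN_{t_i}$, and define $w_i\in\Lambda_i\otimes K$ by
\[w_0=e,\qquad w_i=\tau_{t_i}(F^*w_{i-1}).\]
Let $\nu_i$ be the largest integer such that $w_i\in\varpi^{\nu_i}\Lambda_i$.

Suppose that $w_{i-1}\in ae+\varpi\Lambda_{i-1}$ for some $a\in R^\times$. Since $\tau_{t_i}$ has at most a simple pole,
\[w_i\in a^q\,\tau_{t_i}(F^*e)+\varpi^{q-1}\Lambda_i.\]
For $1\le i<m$ we have $t_i\ne u_0^{q-1}$. So the first formula in (5.d) gives inductively $w_i\in R^\times e+\varpi\Lambda_i$ for $i<m$. For $i=m$, the first formula in (5.d) shows that $\tau_{t_m}(F^*e)\in\varpi\Lambda_m$, and the second shows that $\tau_{t_m}(F^*e)\notin\varpi^2\Lambda_m$. Therefore
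\[\nu_m=1,\qquad\nu_{m+1}\ge q-1.\tag{5.e}\]

The generic point of $\gamma$ maps to a nonclosed point of $X$, over which $h$ is finite and flat of degree $d$. So for some field extension $K'/K$ of degree $d'\le d$, with valuation ring $R'$, the arc lifts to $\gamma':\Spec R'\to Y'$. Normalize the valuation of $K'$ so that $\varpi$ has value $1$. Let $\lambda\in\frac1{d'}\ZZ$ be the order of $w_0$ with respect to the lattice $\gamma'^*\cV$.

By Lemma \ref{tau}, $(F^i)^*\cV$ is a numerically flat extension of $h^*\cE_{t_i}$. With respect to it, $w_i$ has order $q^i\lambda$. Lemma \ref{sandwich} therefore gives
\[|q^i\lambda-\nu_i|\le1\qquad\text{for all }i\ge0.\]
By (5.e), the case $i=m$ gives $\lambda\le2q^{-m}$, and the case $i=m+1$ gives $\lambda>0$. Hence $1/d\le1/d'\le\lambda\le2q^{-m}$, as required.
\end{proof}

\end{document}
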